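\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper, margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Ins}{\texttt{Insert}}
\newcommand{\Dec}{\texttt{DecreaseKey}}
\newcommand{\Ext}{\texttt{ExtractMin}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{Tight Cell-probe Lower Bounds for External Memory\\ Priority Queues via Unique Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of \Dec{} in external memory. The problem is to store keys from $[N]$ with priorities, under \Ins{}, \Dec{} and \Ext{}, using a main memory of $M$ words and a disk with blocks of $B$ words. The best known priority queue, due to Jiang and Larsen, spends $O(\frac1B\log N/\log\log N)$ I/Os per operation. The best known lower bound, due to Eenberg, Larsen and Yu, is $\Omega(\frac1B\log B/\log\log N)$, which is trivial for polylogarithmic $B$.

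We close this gap for all $B\ge \log N$ and $M\le N^{1-\epsilon}$, by proving that $\Omega(\frac1B\log N/\log\log N)$ I/Os per operation are necessary. For $B\le\log^{1-\delta}N$ we prove that $\Omega(1)$ I/Os are necessary, so buffering gains nothing. Both bounds hold in the cell-probe model, with amortization and constant error probability. The proof adapts Yu's communication model, in which a prover sends a unique certificate, to a two-round game about confirming planted matches.

As applications, we obtain the same bounds for queues with deletion by key and for timer queues.
\end{abstract}

\section{Introduction}

In external memory~\cite{AV88}, data lives on a disk that is accessed in blocks of $B$ words, and a main memory of $M$ words is free to use. The cost of a computation is its number of block accesses, or I/Os. A basic tool in this setting, and the one behind Dijkstra's algorithm, is the \emph{priority queue}. It stores a set of keys from $[N]=\{1,\dots,N\}$, each with a priority, under three operations:
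\begin{itemize}
\item $\Ins(k,q)$: add the key $k$, which must be absent, with priority $q$;
\item $\Dec(k,q)$: lower the priority of $k$, which must be present with a larger priority, to $q$;
\item $\Ext()$: remove and return a key of smallest priority.
\end{itemize}

Without \Dec{}, the problem is as cheap as sorting. It can be solved with $O(\frac1B\log_{M/B}\frac NB)$ amortized I/Os~\cite{Arge03,FJKT99}, which is $O(1/B)$ once $M/B$ is polynomial in $N$. A \Dec{} is harder to buffer, because it names a key but not the place where the old entry of that key is waiting. The tournament tree of Kumar and Schwabe~\cite{KS96} handles it with $O(\frac1B\log\frac NB)$ I/Os per operation. Jiang and Larsen~\cite{JL19} improved this to $O(\frac1B\log\frac NB/\log\log N)$ expected amortized I/Os, under a mild assumption on the memory ($M\ge B\log N$ suffices). Faster \Dec{}s are possible at the price of slower \Ext{}s~\cite{IJT19}.

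Eenberg, Larsen and Yu~\cite{ELY17} proved that some slowdown is unavoidable. Their lower bound is $\Omega(\frac1B\log B/\log\log N)$. It meets the upper bound when $B=N^{\Omega(1)}$, but not for any smaller block size. For polylogarithmic $B$ it is only $\Omega(1/B)$, the cost of writing the operations down. In that range it was consistent with the known bounds that \Dec{} comes for free. To our knowledge, neither side of the gap has been improved since.

We show that the upper bound is the right one.

\begin{theorem}\label{thm:main}
For every constant $\epsilon\in(0,1)$ and all large $N$, there is a distribution over sequences of $\Theta(N)$ legal operations on keys from $[N]$ with the following property. Let $1\le B\le M\le N^{1-\epsilon}$, and let the word size be $\Theta(\log N)$. Every priority queue that is correct on the entire sequence with probability at least $2/3$ makes
\[
\Omega\left(N\cdot\frac{\log\left(1+\frac{\log N}{B}\right)}{\log\log N}\right)
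\]
I/Os in expectation, in the cell-probe model.
\end{theorem}

The hard sequences are fixed in advance, independently of the random choices of the queue. They are also \emph{monotone}, as in Dijkstra's algorithm: the extracted priorities never decrease.

\begin{corollary}\label{cor:tight}
Let $\epsilon,\delta>0$ be constants and $M\le N^{1-\epsilon}$. Over $\Theta(N)$ operations, the optimal expected amortized number of I/Os of a priority queue with \Dec{} is
\begin{enumerate}[(a)]
\item $\Theta\left(\dfrac{\log N}{B\log\log N}\right)$, if $\log N\le B\le M/\log N$;
\item $\Theta(1)$, if $B\le\log^{1-\delta}N$ and $M\ge N^{\epsilon}$.
\end{enumerate}
\end{corollary}

The upper bound in (a) is that of~\cite{JL19}, and the one in (b) is folklore (see Appendix~\ref{app:upper}). For example, when $M=\sqrt N$ and $B=\log^2N$, supporting \Dec{} costs a factor of $\Theta(\log N/\log\log N)$, whereas no superconstant factor was known to be necessary. In the narrow window between (a) and (b), our bound may be off by a factor of up to $O(\log\log N)$.

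\subsection{Cell-probe Model}

We use the external memory version of Yao's cell-probe model~\cite{Yao81}. A word has $w=\Theta(\log N)$ bits. The disk consists of blocks of $B$ words with $w$-bit addresses. An I/O, or \emph{probe}, reads one block and may overwrite it. Between operations, the data structure remembers only the disk and $M$ words of main memory.

Everything an operation does is an arbitrary function of its arguments, the main memory at its start, the blocks it has probed so far, and a random string that is available for free. This includes the choice of the next probe, the answer, and the new contents of main memory. In particular, keys may be hashed, split or encoded in any way.

\subsection{Previous Cell-probe Lower Bounds}

P\u{a}tra\c{s}cu and Demaine~\cite{PD06} obtained logarithmic lower bounds by building a tree over the operation sequence, and charging each probe to the node that separates it from the previous probe of the same cell. P\u{a}tra\c{s}cu and Thorup~\cite{PT11} analysed the nodes of such a tree through communication games.

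Yu~\cite{Yu16} introduced a communication model that keeps these games cheap and still tolerates error. A prover, Merlin, sees both inputs and announces which probes go to the other player's cells. The players must accept exactly one announcement. The accepted transcripts then partition the inputs into rectangles, just as in a deterministic protocol. This \emph{unique certificate} is the idea we build on.

In external memory the amortized cost can be far below one probe. Lower bounds in this regime were proved for dictionaries by Verbin and Zhang~\cite{VZ13} and by Iacono and P\u{a}tra\c{s}cu~\cite{IP12}. The closest work to ours is~\cite{ELY17}. There, each node of a tree inserts a set of keys, lets its subtrees delete keys, and then extracts what is left. The node is analysed through a two-phase set intersection game. We keep this shape and the division into two phases. The distribution of the deleted keys, the simulation and the communication lower bound are different.

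\subsection{Technical Contributions}

Suppose that the deleted keys are independent of the inserted ones, as in~\cite{ELY17}. Then the two sets are almost disjoint, and a node only has to rule matches out. A Bloom filter with $O(\log B)$ bits per key does this, since the remaining false positives are rare enough to be given one I/O each. This explains the factor $\log B$.

We make the queue \emph{confirm} matches instead. In a tree of height $\ell$, each deletion hits the set of each of its ancestors with probability about $1/\ell$. A filter locates the candidates, but to be sure about all of them one needs $\Omega(\log N)$ bits on each. A single checksum over the matched keys would be enough, if it could be prepared. However, the deletions are written to disk before anyone knows which of them match. Later, a reader can influence what it receives only through its choice of blocks, and this choice carries too little information to identify the matches. The reader must therefore take $\Omega(\log N)$ bits for a typical deletion, matched or not, at each of the $\ell$ levels.

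To turn this into a proof, we must account carefully for the information in the choice of blocks. Sending addresses costs $\Theta(\log N)$ bits per probe, which is affordable only when $B$ is at least about $\log^2N$. Yu's model removes this restriction. Yu verifies his certificate with the sparse set disjointness protocol of H\aa{}stad and Wigderson~\cite{HW07}, whose cost is linear in the probes of both players. Our players simulate periods of very different lengths, so we use another certificate: the unordered set of hash buckets that the reader is going to touch. It costs $O(\log\log N)$ bits per probe, by the saving from unordered sets used in~\cite{PT06}.

Uniqueness is essential here. Merlin's first message is long enough to list all the matches, and a Merlin who was merely trusted would make the game easy.

The communication lower bound isolates one deletion by the standard conditioning of information complexity~\cite{BJKS04,BBCR13}. We need the error on that deletion to be polynomially small, although the queue may err with constant probability. We get this from the observation that at most one deletion in a collection can be the \emph{only} one that is misjudged. A related gain from solving all copies simultaneously appears in the work of Molinaro, Woodruff and Yaroslavtsev~\cite{MWY13}.

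\subsection{Overview}

Section~\ref{sec:prelim} collects some facts from information theory. Section~\ref{sec:pq} defines the hard distribution and the game, gives the simulation, and derives Theorem~\ref{thm:main}. Section~\ref{sec:comm} proves the communication lower bound. Section~\ref{sec:app} contains the applications, and Section~\ref{sec:final} lists what remains open.

\section{Preliminaries on Information Theory}\label{sec:prelim}

Logarithms are binary. We write $H$ for entropy, $I$ for mutual information, $\KL$ for relative entropy and $\TV$ for total variation distance. We use the chain rule, Pinsker's inequality in the form $\TV\le\sqrt{\KL}$, and three more standard facts.

\begin{fact}\label{fact:cond}
If $X$ and $Z$ are independent given $W$, then $I(X;Y\mid W)\le I(X;Y\mid W,Z)$.
\end{fact}

\begin{fact}\label{fact:event}
If $\nu,\nu'$ are distributions and $\nu'(\cE)\le\delta<1$, then $\nu(\cE)\le(\KL(\nu\|\nu')+1)/\log(1/\delta)$.
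\end{fact}

\begin{fact}\label{fact:subset}
If $Z$ is a random subset of a random finite set $U$, then for every $\kappa\ge1$,
\[
H(Z\mid U)\le\E\big[\,|Z|\log\kappa+2|U|/\kappa\,\big].
\]
\end{fact}

Fact~\ref{fact:event} is data processing applied to the indicator of $\cE$. Fact~\ref{fact:subset} holds because the weights $\kappa^{-|Z|}(1+1/\kappa)^{-|U|}$ sum to $1$ over all $Z\subseteq U$.

\section{Lower Bound for Priority Queues}\label{sec:pq}

Throughout this section $N$ is large, and hidden constants depend only on $\epsilon$ and on the constants in $w=\Theta(\log N)$. Set
\[
Q=\lfloor N^{\epsilon/2}\rfloor,\quad D=\Big\lfloor\frac{N}{2Q}\Big\rfloor,\quad \lambda=\lceil Q^{1/6}\rceil,\quad g=\lceil\log^4N\rceil,\quad \ell=\Big\lfloor\frac{\log Q}{36\log\log N}\Big\rfloor,\quad \beta=\ell g .
\]
Then $\ell=\Theta(\log N/\log\log N)$, $\beta\le\log^6N$ and $\beta^\ell\le Q^{1/6}$. Also $D\ge MN^{\epsilon/2}/4$, so that $Mw=o(D)$.

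\paragraph*{Hard distribution $\mathcal D$:}
The first $DQ$ keys are \emph{real}, and are split into $D$ \emph{columns} of $Q$ keys each. The remaining keys, at least $N/2$ of them, are \emph{dummies}.

Take a complete $\beta$-ary tree of height $\ell$. Every leaf has $\lambda$ \emph{slots} in each column, so there are $n_i=D\lambda\beta^i$ slots below a node of height $i$. Let $v$ be a node of height $i\ge1$. Below each child of $v$, number the slots of each column from left to right. The $\beta$ slots with the same column and number, one below each child, form a \emph{class} of $v$. The following random choices are made independently.
\begin{itemize}
\item Each class of each internal node $v$ gets a \emph{group}, which is a list of $2g$ independent uniform keys from its column. Counted with multiplicity, $v$ has $K_v=2g\,n_{i-1}=2n_i/\ell$ group keys.
\item Each slot gets a \emph{decoy}, which is a uniform key from its column.
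\item Each slot gets a \emph{pointer}. With probability $1/2$ it points to the slot's decoy. Otherwise we draw $(i,j)\in[\ell]\times[2g]$ uniformly, and it points to position $j$ in the group of the slot's class at its ancestor of height $i$.
\end{itemize}
The \emph{target} of a slot is the key it points to.

Each node has a \emph{period}, which is a list of \emph{steps}. The period of a leaf performs $\mathtt{set}(k,\infty)$ for the target $k$ of each of its slots. The period of an internal node $v$ consists of
\begin{enumerate}
\item $\mathtt{set}(k,2f_v)$ for each of the $K_v$ group keys $k$ of $v$;
\item the periods of the children of $v$, in order;
\item one step $\mathtt{flush}(v)$.
\end{enumerate}
The whole sequence first inserts every real key with priority $\infty$, and then runs the periods of $\lceil N/n_\ell\rceil$ independent trees. The steps are numbered consecutively, and $f_v$ denotes the number of the step $\mathtt{flush}(v)$. This numbering is not random. The symbol $\infty$ stands for an integer of size $O(N)$ that exceeds all other priorities.

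Step number $s$ is carried out as follows.
\begin{itemize}
\item $\mathtt{set}(k,q)$: call $\Dec(k,2s)$, then $\Ext()$, then $\Ins(k,q)$.
\item $\mathtt{flush}(v)$: call a group key of $v$ a \emph{survivor} if it was not set during the periods of the children of $v$. Let $r\le K_v$ be the number of distinct survivors. Insert the first $K_v$ dummies with priority $2s+1$, call $\Ext()$ a total of $K_v+r$ times, and insert the survivors again with priority $\infty$, in increasing order.
\end{itemize}

Before step $s$, the queue holds exactly the real keys, and each has priority $\infty$ or $2f_v$ for some $v$ with $f_v\ge s$. At $\mathtt{flush}(v)$, the keys of priority $2f_v$ are exactly the survivors. These statements follow by induction on $s$, and they show that the sequence is legal and monotone. We call the first $K_v$ extractions of $\mathtt{flush}(v)$ the \emph{report} of $v$. A correct report consists of all the survivors and some dummies.

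We have $n_\ell\le2DQ^{1/3}\le N/2$, so there are enough dummies, and the total number of slots is between $N$ and $2N$. A tree has $2n_\ell$ group keys, so the sequence has $\Theta(N)$ operations. Note that the operations in a period are determined by the keys that are set in that period.

\paragraph*{Communication game:}
The \emph{planted match} problem has parameters $D,m,g,Q$ and $p$. There are $L=Dm$ independent slots, arranged in $D$ columns of $m$ slots. For each slot $a$, we draw
\begin{itemize}
\item a uniform $x_a=(x_{a,1},\dots,x_{a,g})\in[Q]^g$;
\item an independent $\tau_a\in\{0,1,\dots,g\}$, which is $0$ with probability $1-p$ and otherwise uniform in $[g]$;
\item a key $y_a$, which is $x_{a,\tau_a}$ if $\tau_a\neq0$, and is otherwise uniform in $[Q]$ and independent of $x_a$.
\end{itemize}
Let $T_a=1$ if $\tau_a\ne0$, and $T_a=0$ otherwise. Alice receives $y=(y_a)_a$ and Bob receives $x=(x_a)_a$. Bob must guess every $T_a$. A column is \emph{solved} if all $m$ guesses in it are right. The \emph{value} of a protocol is the expected fraction of solved columns.

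This problem sits inside $\mathcal D$. Fix a non-root node $u$ with parent $v$, and let $n$ be the number of slots below $u$. These slots lie in distinct classes of $v$. For such a slot $a$, call a position in the group of its class \emph{free} if no other slot of the class points to it. If there are at least $g$ free positions, the first $g$ of them are \emph{reserved} for $a$. In this case $a$ is \emph{eligible} if it points to its decoy or to a reserved position.

The expected number of other slots that point into the group is $(\beta-1)/(2\ell)<g/2$. So $a$ has reserved positions with probability at least $1/2$, and is eligible with probability at least $1/4$. These events are independent for different slots below $u$, because they depend on the pointers of disjoint classes. Put $m=\lfloor n/(8D)\rfloor$. By the Chernoff bound, with probability $1-De^{-\Omega(\lambda)}=1-o(1)$ every column has at least $m$ eligible slots. When this happens, the first $m$ eligible slots of each column are called \emph{open}. We have $m\ge Q^{1/7}$, and $L=Dm$ satisfies $D\le L\le n\le16L$.

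Let $\rho$ record which slots below $u$ are eligible, together with all the random choices in $\mathcal D$ except the following: the pointers and decoys of the open slots, and the keys in their reserved positions. For an open slot $a$, let $x_a$ be the reserved keys, let $y_a$ be the target, and let $\tau_a$ be the index of the reserved position it points to, or $0$ for the decoy. Identify each column with $[Q]$. Conditioned on $\rho$, these variables form an instance of the planted match problem with
\[
p=\frac{1/(4\ell)}{1/2+1/(4\ell)}=\frac1{2\ell+1}.
\]
A position reserved for an open slot is not pointed to by any other slot. Hence, given $\rho$:
\begin{itemize}
\item the operations before the period of $v$ are fixed;
\item the operations in the period of $u$ are determined by $y$;
\item the other operations in the period of $v$, up to the end of its report, are determined by $x$.
\end{itemize}

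\paragraph*{Communication model:}
We use a two-round version of the model of~\cite{Yu16}. Merlin sees both inputs, all messages are public, and Alice and Bob are deterministic.
\begin{enumerate}[Round 1:]
\item Merlin announces $z_1$. Bob sends a message $\mu_1$. Alice accepts or rejects.
\item Merlin announces $z_2$. Alice sends a message $\mu_2$. Bob accepts or rejects, and outputs his guesses.
\end{enumerate}
For every input $(x,y)$, we require that exactly one $z_1$ is accepted, and that after it exactly one $z_2$ is accepted. From now on $z_1,\mu_1,z_2,\mu_2$ denote the messages of this accepted run. We write $\Pi_1=(z_1,\mu_1)$ and $\Pi=(z_1,\mu_1,z_2,\mu_2)$.

By uniqueness, $\Pi_1$ takes a given value $(z,\mu)$ exactly when Bob answers $z$ by $\mu$ and Alice accepts $(z,\mu)$. This is a condition on $x$ together with a condition on $y$. The same reasoning applies to $\Pi$. So \emph{each of $\Pi_1$ and $\Pi$ partitions the inputs into rectangles}.

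\begin{definition}
Let $\eta=2^{-16}$ and $\sigma>0$. A protocol for the planted match problem is \emph{$\sigma$-cheap} if
\begin{align}
H(\Pi_1\mid x)&\le\eta L\log g, \tag{C1}\\
H(\Pi_1)&\le L\sqrt g, \tag{C2}\\
H(z_2\mid y,\Pi_1)&\le\eta\sigma pL, \tag{C3}\\
H(\Pi\mid x)&\le\eta2^{-\sigma/2}L\log Q. \tag{C4}
\end{align}
\end{definition}

Conditions (C1) and (C2) limit the two directions of the first round. Condition (C3) limits Bob's influence on what Alice sends in the second round. Condition (C4) says that Bob receives only a small part of a typical key. The next two lemmas say that a fast queue gives a good cheap protocol, and that there is no such protocol.

\begin{lemma}\label{lem:sim}
There is a constant $c>0$ for which the following holds. Let
\[
\sigma=\log\Big(1+\frac{\log N}{B}\Big),\qquad t=\frac{c\,\sigma}{\log\log N}.
\]
Suppose that a priority queue is correct on a sequence from $\mathcal D$ with probability at least $2/3$, and makes at most $tN$ probes in expectation. Then for some $m\ge Q^{1/7}$, the planted match problem with $p=1/(2\ell+1)$ has a $\sigma$-cheap protocol of value at least $1/2$.
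\end{lemma}

\begin{proof}
Choose a height uniformly from $\{0,\dots,\ell-1\}$, and then a uniform node $u$ of that height among all the trees. Let $v$ be its parent and $n$ the number of slots below $u$. In the execution of the queue, define three sets of blocks:
\begin{itemize}
\item $P$, those probed during the period of $u$;
\item $P^-$, those probed during the period of $v$ before that of $u$;
\item $P^+$, those probed after the period of $u$, up to the end of the report of $v$.
\end{itemize}
There are at least $N/n$ nodes of the chosen height, and their periods are disjoint. Hence
\begin{equation}\label{eq:sizes}
\E[|P|/n]\le t,\qquad \E[|P^-|/n]\le\beta t,\qquad \E[|P^+|/n]\le\beta t .
\end{equation}
Charge each block of $P\cap P^+$ to its last probe in the period of $u$. Then $u$ is the highest node whose period contains this probe but not the next probe of the same block. So over all nodes $u$ of all heights, each probe is charged at most once. This gives
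\begin{equation}\label{eq:overlap}
\E[|P\cap P^+|/n]\le t/\ell .
\end{equation}

For every address $b$, draw an independent uniform $\xi_b\in(0,1]$. Put $S_1=|P^-|+1$ and $S_2=\beta^2(|P|+1)$, and define the hash functions $h_i(b)=\lceil S_i\xi_b\rceil$ for $i=1,2$. Let $J_1$ be the number of $b\in P^-$ with $h_1(b)\in h_1(P)$, and let $J_2$ be the number of $b\in P$ with $h_2(b)\in h_2(P^+)$. The execution is independent of $\xi$. Averaging over $\xi$ alone,
\[
\E_\xi J_1\le|P|+\frac{|P^-||P|}{S_1}\le2|P|,\qquad
\E_\xi J_2\le|P\cap P^+|+\frac{|P||P^+|}{S_2}\le|P\cap P^+|+\frac{|P^+|}{\beta^2}.
\]
With (\ref{eq:sizes}), (\ref{eq:overlap}) and $\beta\ge\ell$, we get
\begin{equation}\label{eq:J}
\E[J_1/n]\le2t,\qquad \E[J_2/n]\le2t/\ell .
\end{equation}

Add $u$, $\xi$ and the random string of the queue to $\rho$. Each $\rho$ for which the open slots exist defines the following protocol. Both players know the state of the queue at the start of the period of $v$.

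\paragraph*{Communication protocol:}
\begin{enumerate}[Round 1:]
\item Merlin is supposed to announce $z_1=h_1(P)$.

Bob simulates the period of $v$ up to the start of $u$. He sends the main memory, the number $S_1$, and the address and contents of every $b\in P^-$ with $h_1(b)\in z_1$.

Alice simulates the period of $u$. She rejects as soon as she needs a block $b$ with $h_1(b)\notin z_1$. Otherwise, on her first probe of $b$, she uses the contents sent by Bob if there are any, and the contents from the start of $v$ if there are none. If she finishes, she accepts exactly when the hash values of her probes form the set $z_1$.

\item Merlin is supposed to announce $z_2=h_2(P)\cap h_2(P^+)$.

Alice sends the main memory at the end of $u$, the number $S_2$, the set $h_2(P)$, and the address and contents of every $b\in P$ with $h_2(b)\in z_2$.

Bob simulates from the end of $u$ to the end of the report of $v$. He rejects as soon as he needs a block $b$ with $h_2(b)\in h_2(P)\setminus z_2$. Otherwise, on his first probe of $b$, he uses the contents sent by Alice if there are any, and his own copy from the start of $u$ if there are none. If he finishes, he accepts exactly when $z_2$ is the intersection of $h_2(P)$ with the set of hash values of his probes in this round.

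Finally, he guesses $T_a=1$ exactly when one of the keys $x_{a,1},\dots,x_{a,g}$ is missing from the report.
\end{enumerate}

\emph{Uniqueness.} In each round, a block that passes the hash test has either been sent, or has not been probed by the other player in the relevant time. So, whatever Merlin announces, the simulation agrees with the true execution until it rejects. The prescribed announcement causes no early rejection, and it is the only one that passes the final test.

\emph{Value.} In one tree, one column has $3\lambda\beta^\ell\le6Q^{1/3}$ independently drawn keys, counting decoys and group keys. They are all distinct with probability $1-O(Q^{-1/3})$. When they are distinct, a reserved key $x_{a,j}$ of that column is a survivor of $v$ unless $\tau_a=j$. If moreover the queue is correct, the column is solved. Define the value to be $0$ when the open slots do not exist. The expectation of the value over $\rho$ is then at least $2/3-o(1)$, so the value is at least $1/2$ with probability at least $1/3-o(1)$.

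Apply Markov's inequality to the four quantities $|P|$, $|P^-|$, $J_1$ and $J_2$, each with factor $20$. Since $4/20<1/3-o(1)$, we can fix a $\rho$ for which the value is at least $1/2$ and, over the random input $(x,y)$,
\[
\E|P|\le20tn,\qquad \E|P^-|\le20\beta tn,\qquad \E J_1\le40tn,\qquad \E J_2\le40tn/\ell .
\]

\emph{Cost.} Below, hidden constants do not depend on $c$. We use $n\le16L$, $Mw=o(L)$, and
\[
t\log\beta=O(c\sigma),\qquad \frac{tBw}{\ell}=O(c\sigma B),\qquad \sigma B=\frac{\sigma\log N}{2^\sigma-1}\le2^{1-\sigma/2}\log N .
\]
The last inequality follows from $2^{\sigma/2}-2^{-\sigma/2}\ge\sigma\ln2$. Note also that $2^\sigma\le1+\log N\le g$.

The input $x$ determines $S_1$, and together with $z_1$ it determines $\mu_1$. By Fact~\ref{fact:subset} with $\kappa=\beta$,
\[
H(\Pi_1\mid x)\le H(z_1\mid S_1)\le\E\big[|P|\log\beta+2S_1/\beta\big]=O(c\sigma L)+1 .
\]
For small $c$ this gives (C1). Describing $\mu_1$ takes $O(Mw+J_1Bw)$ bits, and $tB=O(\log N/\log\log N)$. So $H(\Pi_1)=o(L\log^2N)$, which gives (C2).

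The pair $(y,\Pi_1)$ determines $h_2(P)$. The set $z_2$ is a subset of it with at most $J_2$ elements. By Fact~\ref{fact:subset} with $\kappa=\ell$,
\[
H(z_2\mid y,\Pi_1)\le\E\big[J_2\log\ell+2|P|/\ell\big]=O(c\sigma L/\ell)=O(c\sigma pL).
\]
For small $c$ this gives (C3).

Finally, the addresses listed in $\mu_2$ determine $z_2$. By Fact~\ref{fact:subset} with $\kappa=\beta^2$, the set $h_2(P)$ has entropy $O(c\sigma L+1)$ given $S_2$. The rest of $\mu_2$ takes $O(Mw+J_2Bw)$ bits. Therefore
\[
H(\Pi\mid x)\le H(\Pi_1\mid x)+H(\mu_2)=O(c\sigma BL)+o(L)=O(c\,2^{-\sigma/2}L\log Q)+o(L).
\]
Since $2^{-\sigma/2}\log Q\ge1$, for small $c$ this gives (C4).
\end{proof}

\begin{lemma}\label{lem:lower}
Let $g$ and $Q$ exceed a suitable absolute constant. Suppose that $m\ge Q^{1/7}$, $\sigma>0$, and
\[
\frac1{\log Q}\le p\le\frac{\eta\,2^{-\sigma/2}}{9}.
\]
Then every $\sigma$-cheap protocol for the planted match problem has value less than $1/2$.
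\end{lemma}

We prove Lemma~\ref{lem:lower} in Section~\ref{sec:comm}. The main theorem follows from the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ and $t$ be as in Lemma~\ref{lem:sim}. We have $2\ell+1\le\log Q$, $p=O(\log\log N/\log N)$ and $2^{-\sigma/2}\ge(1+\log N)^{-1/2}$. So for large $N$, the parameters of Lemma~\ref{lem:sim} satisfy the hypotheses of Lemma~\ref{lem:lower}. A queue that is correct with probability at least $2/3$ must therefore make more than $tN=cN\sigma/\log\log N$ probes in expectation.
\end{proof}

For $B\ge\log N$ we have $\sigma\ge(\log N)/B$. For $B\le\log^{1-\delta}N$ we have $\sigma\ge\delta\log\log N$. This proves the lower bounds in Corollary~\ref{cor:tight}.

\section{Communication Lower Bound}\label{sec:comm}

Fix a $\sigma$-cheap protocol. In this section $o(1)$ denotes a quantity that tends to $0$ as $\min\{g,Q\}$ grows, uniformly in the other parameters.

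The plan is to look at one random slot. We first show that the transcript rarely says much about Alice's key in that slot, even when the slot is matched. We then show that in this situation Bob cannot report the true matches without reporting false ones too.

Number the slots $1,\dots,L$, and let $a$ be a uniform slot, independent of the input. Define
\[
R=(a,\;y_{<a},\;x_{>a},\;\tau_{>a}),\qquad W_A=y_{\ge a},\qquad W_B=(x_{\le a},\;\tau_{<a}).
\]
Then $(R,W_A)$ determines $y$, and $(R,W_B)$ determines $x$. A subscript $b\in\{0,1\}$ on $\Pr$, $\E$ or $I$ means that we condition on $T_a=b$. Two properties will be used repeatedly.

\begin{enumerate}[(i)]
\item Under $\Pr_0$ and given $R$, the variables $W_A$ and $W_B$ are independent, and $x_a$ and $y_a$ are uniform. Since transcripts are rectangles, $W_A$ and $W_B$ remain independent if we also condition on $\Pi_1$ or on $\Pi$.
\item The law of $(R,W_A,W_B)$ under $\Pr_1$ has density
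\[
\frac Qg\sum_{j=1}^g\mathbf 1[x_{a,j}=y_a]
\]
with respect to its law under $\Pr_0$.
\end{enumerate}
For (i), note that after conditioning on $R$, the slots before $a$ contribute only to $W_B$, and the slots after $a$ contribute only to $W_A$. For (ii), compare the two laws of $(x_a,y_a)$; the other slots are unaffected.

\begin{claim}\label{cl:info}
We have
\[
I_0(y_a;\Pi_1\mid R)\le2\eta\log g,\qquad I_0(y_a;\Pi\mid R)\le2\eta2^{-\sigma/2}\log Q,\qquad I_0(x_a;\Pi_1\mid R)\le2\sqrt g .
\]
\end{claim}

\begin{proof}
Let $\Gamma$ be $\Pi_1$ or $\Pi$. By (i) and Fact~\ref{fact:cond}, we may add $W_B$ to the conditioning. Using also $\Pr[T_a=0]\ge1/2$ and the chain rule,
\[
I_0(y_a;\Gamma\mid R)\le I_0(y_a;\Gamma\mid a,y_{<a},x,\tau)\le2I(y_a;\Gamma\mid a,y_{<a},x,\tau)=\frac2LI(y;\Gamma\mid x,\tau)\le\frac2LH(\Gamma\mid x).
\]
Now apply (C1) and (C4). Similarly, under $\Pr_0$ the variable $x_a$ is independent of $(W_A,\tau_{<a})$ given $R$. So
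\[
I_0(x_a;\Pi_1\mid R)\le2I(x_a;\Pi_1\mid a,x_{>a},y,\tau)=\frac2LI(x;\Pi_1\mid y,\tau)\le\frac2LH(\Pi_1),
\]
and (C2) gives the third bound.
\end{proof}

Let $V=(R,W_A,\Pi_1)$. This contains everything Alice knows after the first round. The next claim says that she still cannot tell whether $a$ is matched. Its proof is a form of the usual argument for lopsided set disjointness (see~\cite{Pat11}).

\begin{claim}\label{cl:round1}
The laws of $V$ under $\Pr_0$ and $\Pr_1$ are at total variation distance at most $11\eta+o(1)$.
\end{claim}

\begin{proof}
For $k\in[Q]$, define
\[
\psi(k)=\frac Qg\sum_{j=1}^g\Pr\nolimits_0[x_{a,j}=k\mid R,\Pi_1].
\]
Thus $\psi/Q$ is a distribution on $[Q]$ that depends on $(R,\Pi_1)$. By (i) and (ii), the law of $V$ under $\Pr_1$ has density $\psi(y_a)$ with respect to its law under $\Pr_0$. So the distance in question equals
\[
\mathbb E_0\big[\max\{0,1-\psi(y_a)\}\big]\le\eta+\Pr\nolimits_0[\psi(y_a)<1-\eta].
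\]

Under $\Pr_0$ and given $R$, the $g$ coordinates of $x_a$ are independent and uniform. Hence $\sum_jI_0(x_{a,j};\Pi_1\mid R)\le I_0(x_a;\Pi_1\mid R)\le2\sqrt g$. By convexity and Pinsker's inequality, the expected distance between $\psi/Q$ and the uniform distribution is at most $\sqrt2\,g^{-1/4}$.

Let $\nu$ be the law of $(R,\Pi_1,y_a)$ under $\Pr_0$. Let $\nu'$ be the same law with $y_a$ replaced by an independent uniform key. By Markov's inequality,
\[
\nu'\big(\psi(y_a)<1-\eta\big)\le\sqrt2\,g^{-1/4}/\eta\le g^{-1/5}
\]
for large $g$. Moreover $\KL(\nu\|\nu')=I_0(y_a;\Pi_1\mid R)\le2\eta\log g$. Fact~\ref{fact:event} now gives $\Pr_0[\psi(y_a)<1-\eta]\le10\eta+o(1)$.
\end{proof}

We turn to the second round. For $k\in[Q]$, define
\[
\phi(k)=Q\cdot\Pr\nolimits_0[y_a=k\mid R,\Pi],
\]
and let $\cE$ be the event that $\phi(y_a)>Q^{1/8}$. Informally, $\cE$ says that the transcript reveals an eighth of the bits of $y_a$. Alice's message $\mu_2$ is a function of $(V,z_2)$, so \emph{the event $\cE$ is determined by $(V,z_2)$}.

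\begin{claim}\label{cl:round2}
$\Pr_1[\cE]\le0.1+24\eta+o(1)$.
\end{claim}

\begin{proof}
We first bound the probability of $\cE$ without conditioning on a match. If $y_a$ is replaced by an independent uniform key, then $\phi(y_a)$ has mean $1$, so it exceeds $Q^{1/8}$ with probability at most $Q^{-1/8}$. Fact~\ref{fact:event} and Claim~\ref{cl:info} give
\[
\Pr\nolimits_0[\cE]\le\frac{I_0(y_a;\Pi\mid R)+1}{\frac18\log Q}\le16\eta2^{-\sigma/2}+\frac8{\log Q}.
\]
By the hypothesis on $p$, we have $p+8/\log Q\le9p\le\eta2^{-\sigma/2}$. Therefore
\begin{equation}\label{eq:E}
\Pr[\cE]\le\Pr\nolimits_0[\cE]+p\le17\eta2^{-\sigma/2}.
\end{equation}

Next we bound what $z_2$ reveals about $T_a$. Since $V=(a,y,x_{>a},\tau_{>a},\Pi_1)$, the chain rule and (C3) give
\[
I(T_a;z_2\mid V)\le I(x_a,\tau_a;z_2\mid V)=\frac1LI(x,\tau;z_2\mid y,\Pi_1)\le\eta\sigma p .
\]
Let $\nu$ be the law of $(V,z_2)$ under $\Pr_1$. Let $\nu'$ be the law obtained by drawing $V$ under $\Pr_1$, and then drawing $z_2$ from $\Pr[\,\cdot\mid V]$. The information $I(T_a;z_2\mid V)$ is a sum of two nonnegative terms, one for each value of $T_a$. The term for $T_a=1$ is $p\cdot\KL(\nu\|\nu')$. Hence
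\begin{equation}\label{eq:KL}
\KL(\nu\|\nu')\le\eta\sigma .
\end{equation}

Let $\cG$ be the event that $V$ takes a value $\omega$ with $\Pr_1[V=\omega]\le2\Pr[V=\omega]$. For every other value $\omega$, we have $\Pr_1[V=\omega]\le2(\Pr_1[V=\omega]-\Pr[V=\omega])$. Since $\Pr$ is a mixture of $\Pr_0$ and $\Pr_1$, Claim~\ref{cl:round1} implies
\[
\Pr\nolimits_1[\neg\cG]\le22\eta+o(1).
\]
On the other hand, the definition of $\cG$ and (\ref{eq:E}) give
\[
\nu'(\cE\cap\cG)\le2\Pr[\cE]\le34\eta2^{-\sigma/2}\le2^{-10-\sigma/2}.
\]
By Fact~\ref{fact:event} and (\ref{eq:KL}),
\[
\Pr\nolimits_1[\cE\cap\cG]\le\frac{\eta\sigma+1}{\sigma/2+10}\le2\eta+0.1 .
\]
Adding the bound on $\Pr_1[\neg\cG]$ proves the claim.
\end{proof}

It remains to show that Bob can succeed only when $\cE$ occurs.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $\cF$ be the event that Bob guesses $1$ for slot $a$, and guesses correctly for every other slot in the column of $a$. Bob's guesses are a function of $(x,\Pi)$, and $(R,W_B)$ contains $x$ and every $\tau_{a'}$ with $a'\ne a$. So $\cF$ is determined by $(R,W_B,\Pi)$.

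If $\cF$ occurs and $T_a=0$, then $a$ is the only wrongly guessed slot in its column. For any fixed $(x,y,\tau)$, each column has at most one such slot. Therefore
\begin{equation}\label{eq:F0}
\Pr\nolimits_0[\cF]\le\frac{1}{(1-p)m}\le\frac2m .
\end{equation}

By (i), under $\Pr_0$ and given $(R,W_B,\Pi)$, the key $y_a$ has law $\phi/Q$. Changing measure by (ii), and then averaging over $y_a$, we get
\begin{align*}
\Pr\nolimits_1[\cF\setminus\cE]
&=\mathbb E_0\Big[\mathbf 1[\cF]\cdot\mathbf 1[\phi(y_a)\le Q^{1/8}]\cdot\frac Qg\sum_{j=1}^g\mathbf 1[x_{a,j}=y_a]\Big]\\
&=\mathbb E_0\Big[\mathbf 1[\cF]\cdot\frac1g\sum_{j=1}^g\phi(x_{a,j})\,\mathbf 1[\phi(x_{a,j})\le Q^{1/8}]\Big]
\;\le\;Q^{1/8}\Pr\nolimits_0[\cF].
\end{align*}
By (\ref{eq:F0}) and $m\ge Q^{1/7}$, this is $o(1)$. Together with Claim~\ref{cl:round2}, it shows that
\begin{equation}\label{eq:F1}
\Pr\nolimits_1[\cF]\le0.1+24\eta+o(1).
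\end{equation}

Given $T_a=1$, the event $\cF$ says exactly that the column of $a$ is solved. Let $Z$ be the number of matched slots in this column, which is binomial with parameters $m$ and $p$. Since $a$ is uniform within its column,
\[
\Pr\nolimits_1[\cF]=\E\Big[\mathbf 1[\text{the column of $a$ is solved}]\cdot\frac Z{pm}\Big]\ge\text{value}-\E\Big|\frac Z{pm}-1\Big|\ge\text{value}-\frac1{\sqrt{pm}} .
\]
As $pm\ge Q^{1/7}/\log Q$, inequality (\ref{eq:F1}) shows that the value is at most $0.1+24\eta+o(1)<1/2$.
\end{proof}

\section{Applications to Other Queues}\label{sec:app}

The proof does not depend on how the steps $\mathtt{set}$ and $\mathtt{flush}$ are implemented, so it applies to other interfaces. A \emph{timer queue} keeps a clock and a deadline for each key in $[N]$, initially $\infty$. It has two operations:
\begin{itemize}
\item $\mathtt{Reschedule}(k,d)$: replace the deadline of $k$ by $d$, which is a future time or $\infty$;
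\item $\mathtt{Tick}()$: advance the clock by one, report the keys that are now due, and reset their deadlines to $\infty$.
\end{itemize}

\begin{corollary}
The lower bound of Theorem~\ref{thm:main} also holds for
\begin{enumerate}[(a)]
\item priority queues with \Ins{}, \Ext{} and $\mathtt{Delete}(k)$, where $\mathtt{Delete}$ is given only the key;
\item timer queues, on sequences with $\Theta(N)$ operations and $O(N)$ reported keys.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), implement $\mathtt{set}(k,q)$ by $\mathtt{Delete}(k)$ followed by $\Ins(k,q)$.

For (b), omit the initial insertions. Implement $\mathtt{set}(k,q)$ by $\mathtt{Reschedule}(k,q/2)$ followed by $\mathtt{Tick}()$, with $\infty/2=\infty$. Implement $\mathtt{flush}(v)$ by a single $\mathtt{Tick}()$. The clock then equals the step number, so this $\mathtt{Tick}$ reports exactly the survivors of $v$.

In both cases the operations depend on $x$ and $y$ as in Section~\ref{sec:pq}, and a correct report identifies the survivors. These are the only properties of the operations used in Lemma~\ref{lem:sim}.
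\end{proof}

\section{Final Remarks}\label{sec:final}

We have not determined the exact complexity when $\log^{1-o(1)}N\le B=o(\log N)$. With polynomial main memory, it lies between the bound of Theorem~\ref{thm:main}, which is $\Omega(1/\log\log N)$ there, and $O(1)$. It would be interesting to know whether the expression in Theorem~\ref{thm:main} is the truth in this window as well.

When main memory holds only a few blocks, the sorting bound can exceed our lower bound. Our argument does not see that cost, because it allows unlimited scratch space within an operation.

Finally, the theorem concerns general-purpose queues that answer online. It rules out speeding up Dijkstra's algorithm by substituting a queue with a better amortized guarantee for all operations, in the range of Corollary~\ref{cor:tight}. It is not a lower bound for the shortest path problem itself, where the whole graph is available in advance.

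\appendix

\section{Upper Bound for Small Blocks}\label{app:upper}

We recall the folklore queue that proves the upper bound in Corollary~\ref{cor:tight}(b). Keep an array on disk that records, for each key, whether it is present and with what priority. Keep also a priority queue without \Dec{}~\cite{Arge03,FJKT99}, whose entries are pairs of a priority and a key.

An \Ins{} or a \Dec{} updates the array and adds an entry. An \Ext{} removes minimum entries until it finds one that agrees with the array. It then marks that key as absent and returns it. Every present key has an entry with its current priority, so the answer is correct.

Each entry is added once, removed at most once, and causes $O(1)$ accesses to the array. Over $O(N)$ operations, the amortized cost is therefore $O(1+\frac1B\log_{M/B}\frac NB)$. This is $O(1)$ when $M\ge N^\epsilon$ and $B\le\log N$.

\end{document}
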